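\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{mainthm}{Theorem \ref{Main}}

\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.}~{\it #2}~~}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\adj}{\leftrightarrow}
\newcommand{\nonadj}{\nleftrightarrow}

\title{Coloring claw-free graphs with $\Delta-1$ colors\\ by moving an uncolored vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, from first principles, of the theorem of Cranston and
Rabern that $\Delta-1$ colors suffice for a claw-free graph with maximum degree
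$\Delta\ge 9$ and no $K_\Delta$.
\end{abstract}

\section{Introduction}

Greedy coloring uses at most $\Delta+1$ colors, and Brooks determined when one
of them can be saved.

\begin{thm}[Brooks \cite{Brooks}]
If $\Delta(G)\ge 3$ and $\chi(G)>\Delta(G)$, then $G$ contains $K_{\Delta(G)+1}$.
\end{thm}

Borodin and Kostochka proposed that, once $\Delta\ge 9$, a large clique is also
the only obstacle to saving a second color.

\begin{conjecture}[Borodin and Kostochka \cite{BK}]\label{BKConj}
If $\Delta(G)\ge 9$ and $\chi(G)\ge\Delta(G)$, then $G$ contains $K_{\Delta(G)}$.
\end{conjecture}

Reed \cite{Reed} settled the case $\Delta\ge 10^{14}$. Proofs of the whole
conjecture have just appeared in preprints of Wang \cite{Wang} and of B.~Rabern
and Vlessis \cite{RV}. Both rest on a long analysis of vertex partitions of
graphs with $\Delta=9$.

Our subject is the case of \emph{claw-free} graphs, those with no induced
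$K_{1,3}$. Dhurandhar \cite{D82} and Kierstead and Schmerl \cite{KS} treated
subclasses in which $K_5-e$ is excluded as well. Cranston and L.~Rabern then
treated the whole class.

\begin{mainthm}[Cranston and Rabern \cite{CR}]
If $G$ is claw-free and $\chi(G)\ge\Delta(G)\ge 9$, then $G$ contains
$K_{\Delta(G)}$.
\end{mainthm}

Here $9$ cannot be replaced by $8$. Catlin's graph \cite{Catlin}, the line graph
of a $5$-cycle with every edge tripled, has $\Delta=8$ and $\omega=6$. It has $15$
vertices and no independent set of size $3$, so $\chi\ge 8$.

The proof in \cite{CR} uses the Chudnovsky--Seymour structure theorem for
quasi-line graphs \cite{CS}, the case of line graphs of multigraphs
\cite{Rabern}, and more than a dozen list coloring lemmas. The proof below
quotes no result, not even Brooks' theorem, and treats all $\Delta\ge9$ at once.

The closest earlier work is a preprint of Dhurandhar \cite{D21}, which gives a
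recoloring argument for the larger class of chair-free graphs. Wu and Wu
\cite[Theorem 2.1]{WW} report minor flaws in one part of that preprint and
reprove that part after reducing to $\Delta=9$. (Our comparison is based on their
account and on excerpts of \cite{D21}.) In this approach one colors all but one
vertex $v$, and studies the set $U$ of neighbors of $v$ whose colors occur only
once around $v$. One bounds the number of nonneighbors in $U$ of each vertex of
$U$, bounds the number of common neighbors of each nonadjacent pair, and
finishes with a case analysis when $U$ is a clique.

We work with the same set $U$. The recoloring in Claim~1 of Lemma~\ref{Clique}
is Dhurandhar's, as is the observation about the ends of the chain in
Lemma~\ref{Path}. Two further ideas appear in \cite{WW}: counting the repeated
colors at a vertex that lies on several Kempe chains, and handling the clique
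case by changing which two neighbors of $v$ share a color. Our simplification has
two parts. First, we need no separate bound on all the nonneighbors of a vertex.
Given a nonadjacent pair in $U$, we set aside at most two other vertices, and
then a single move of the uncolored vertex controls the remaining nonneighbors.
This move is a vertex version of a step in Vizing's fan argument \cite{Vizing}.
Second, we replace the case analysis for the clique by one greedy coloring, in
the manner of Lov\'asz's proof of Brooks' theorem \cite{Lovasz}. The use of Kempe
chains between the neighbors of an uncolored vertex is familiar from Mel'nikov
and Vizing's proof of the same theorem \cite{MV}.

Section~\ref{Recoloring} collects the basic facts about recoloring, and
Section~\ref{ClawFree} proves Theorem~\ref{Main}. Section~\ref{ChairFree}, which
is not needed for that theorem, shows that the same proof covers chair-free
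graphs after three small changes. Since we swap colors, our argument does not
give the list coloring results of \cite{CR}.

All graphs are finite and simple, apart from the multigraphs just mentioned, and
all colorings are proper. We use $\chi$, $\omega$ and $\Delta$ for chromatic
number, clique number and maximum degree, and $N(v)$ for the set of neighbors of
$v$. Adjacency is denoted by $x\adj y$ and nonadjacency by $x\nonadj y$. In a
partial coloring, a color is \emph{repeated at} $x$ if it appears on at least two
neighbors of $x$.

\section{Recoloring lemmas}\label{Recoloring}

\subsection{The main idea}

Suppose that degrees are at most $k+1$, and that we have $k$-colored all but one
vertex of a graph that is not $k$-colorable. The uncolored vertex sees all $k$
colors, so at most one color is repeated at it. The same must then hold at each
vertex that can take over the role of the uncolored one. On the other hand, in a
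claw-free graph the relevant Kempe chains are paths, and a color is repeated at
every interior vertex of such a path. We play these two facts against each other.

\subsection{The details}

In all of our lemmas, $k\ge 8$ and $G$ is a graph with $\Delta(G)\le k+1$ that is
not $k$-colorable. A \emph{near-coloring} is a pair $(v,\pi)$, where $\pi$ is a
$k$-coloring of $G-v$. We call $v$ the \emph{hole}. Let $U(v,\pi)$ be the set of
neighbors of $v$ whose colors are not repeated at $v$. If $u\in U(v,\pi)$, then
uncoloring $u$ and giving $v$ the color $\pi(u)$ yields another near-coloring. We
call this \emph{moving the hole to $u$}.

\begin{lem}\label{Basic}
Let $(v,\pi)$ be a near-coloring and let $U=U(v,\pi)$.
\begin{enumerate}
\item[(1)] Every color appears on $N(v)$. Hence either $U=N(v)$ and $\card{U}=k$,
or else $\card{U}=k-1$ and $N(v)\setminus U$ consists of two vertices of the same
color.
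\item[(2)] At most one color is repeated at each $u\in U$.
\item[(3)] Any distinct $a,b\in U$ lie in the same component of the subgraph
induced by the vertices colored $\pi(a)$ or $\pi(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
A color missing from $N(v)$ could be given to $v$. As $\card{N(v)}\le k+1$, this
proves (1). A color repeated at $u$ is still repeated there after we move the
hole to $u$, so (2) follows from (1). If (3) fails, swap the two colors on the
component containing $a$. Now the old color of $a$ is missing from $N(v)$,
contrary to (1).
\end{proof}

We denote the component in (3) by $P_\pi(a,b)$.

\begin{lem}\label{Path}
Suppose $G$ is claw-free. If $(v,\pi)$ is a near-coloring and $a,b\in U(v,\pi)$
are distinct and nonadjacent, then $P_\pi(a,b)$ is a path with ends $a$ and $b$.
\end{lem}

\begin{proof}
The graph $P_\pi(a,b)$ is connected, bipartite and claw-free, so it is a path or
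a cycle. The neighbors of $a$ in it have color $\pi(b)$ and differ from $b$, so
they are not adjacent to $v$. Two of them would form a claw with $v$, centered at
$a$. Thus $a$ has degree one in $P_\pi(a,b)$, and likewise so does $b$.
\end{proof}

\section{Claw-free graphs}\label{ClawFree}

\begin{lem}\label{Clique}
If $G$ is claw-free, then $U(v,\pi)$ is a clique for every near-coloring
$(v,\pi)$.
\end{lem}

\begin{proof}
Let $U=U(v,\pi)$, and suppose that $a,b\in U$ are distinct and nonadjacent. Call
$c\in U\setminus\set{a,b}$ \emph{good} if $\pi(c)$ is repeated at neither $a$ nor
$b$. The vertices of $U$ have distinct colors, so by Lemma~\ref{Basic}(1,2) the
number of good vertices is at least $\card{U}-4\ge k-5\ge 3$.

\claim{1}{No good vertex is adjacent to both $a$ and $b$.}
Suppose that $c$ is such a vertex. By Lemma~\ref{Basic}(2) and symmetry, we may
assume that $\pi(a)$ is not repeated at $c$. So $a$ is the only neighbor of $c$
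colored $\pi(a)$, and $c$ is the only neighbor of $a$ or $b$ colored $\pi(c)$.
Give $a$ and $b$ the color $\pi(c)$, give $c$ the color $\pi(a)$, and give $v$
the color $\pi(b)$. This is a $k$-coloring of $G$, a contradiction.

\claim{2}{At most one good vertex is nonadjacent to $a$.}
By Lemma~\ref{Path}, $b$ has exactly one neighbor $w$ colored $\pi(a)$, and
$w\ne a$ since $a\nonadj b$. Move the hole to $b$, obtaining $(b,\pi')$. This
changes only the color class of $\pi(b)$, so $w\in U(b,\pi')$.

Let $c$ be a good vertex with $c\nonadj a$. Then $c\adj b$, since otherwise
$\set{v,a,b,c}$ induces a claw. As $c$ is good, $c\in U(b,\pi')$. By
Lemma~\ref{Basic}(3) for $(b,\pi')$, a path colored with $\pi(a)$ and $\pi(c)$
joins $w$ to $c$. These two color classes are the same in $\pi$ and $\pi'$, so
$w$ lies in $P_\pi(a,c)$. By Lemma~\ref{Path} this is a path with ends $a$ and
$c$, and $w$ is neither of them. Hence $\pi(c)$ is repeated at $w$, in both $\pi$
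and $\pi'$. By Lemma~\ref{Basic}(2) for $(b,\pi')$, this happens for at most one
$c$.

\medskip
Symmetrically, at most one good vertex is nonadjacent to $b$. Together with the
two claims, this leaves at most two good vertices, a contradiction.
\end{proof}

The theorem follows by applying Lemma~\ref{Clique} to two colorings of the same
graph $G-v$.

\begin{thm}\label{Main}
If $G$ is claw-free and $\chi(G)\ge\Delta(G)\ge 9$, then $G$ contains
$K_{\Delta(G)}$.
\end{thm}

\begin{proof}
Fix $k=\Delta(G)-1$ and suppose that $G$ has no $K_{k+1}$. Replace $G$ by a
minimal induced subgraph that is not $k$-colorable. Then $\Delta(G)\le k+1$ and
$G$ has a near-coloring $(v,\pi)$. Let $U=U(v,\pi)$ and $K=U\cup\set{v}$. By
Lemma~\ref{Clique}, $K$ is a clique, so $\card{K}\le k$. Now
Lemma~\ref{Basic}(1) gives $\card{K}=k$ and $N(v)=U\cup\set{p,q}$, where $p$ and
$q$ have the same color. As $p\nonadj q$ and $G$ is claw-free,
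\begin{equation}\label{Cover}
\text{every vertex of $U$ is adjacent to $p$ or to $q$.}\tag{$*$}
\end{equation}
Since $\card{U}\ge7$, we may assume that $p$ has at least four neighbors in $U$.
Let $y$ be one of them. Since $K\cup\set{p}$ is not a clique, there is $x\in U$
with $x\nonadj p$, and then $x\adj q$ by \eqref{Cover}.

Uncolor $U\cup\set{p}$. Now $p$ has at most $(k+1)-5=k-4$ colored neighbors, and
$x$ has at most $(k+1)-(k-1)=2$. So we can give $p$ and $x$ a common color. Next
color $U\setminus\set{x}$ greedily, with $y$ last. Each vertex before $y$ has the
two uncolored neighbors $v$ and $y$, while $y$ has the uncolored neighbor $v$ and
the two equally colored neighbors $p$ and $x$. Thus each vertex sees at most
$k-1$ colors at its turn, and we obtain a near-coloring $(v,\sigma)$ with
$\sigma(p)=\sigma(x)$.

By Lemma~\ref{Basic}(1), $U(v,\sigma)=(U\setminus\set{x})\cup\set{q}$, and by
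Lemma~\ref{Clique} this set is a clique. Since $q$ is also adjacent to $x$ and
$v$, the set $K\cup\set{q}$ induces $K_{k+1}$, a contradiction.
\end{proof}

\section{Chair-free graphs}\label{ChairFree}

The \emph{chair} is the claw with one edge subdivided, so a claw-free graph has
no induced chair. Our proof also gives Dhurandhar's extension of
Theorem~\ref{Main}.

\begin{thm}[Dhurandhar \cite{D21}]
If $G$ has no induced chair and $\chi(G)\ge\Delta(G)\ge 9$, then $G$ contains
$K_{\Delta(G)}$.
\end{thm}

\begin{proof}
We excluded claws at three points: in Lemma~\ref{Path}, in showing that $w$ lies
in $P_\pi(a,c)$ in Lemma~\ref{Clique}, and in \eqref{Cover}. We check each
conclusion for chair-free $G$, keeping the notation used there.

\claim{1}{The conclusion of Lemma~\ref{Path} holds.}
Let $Q$ be a shortest path from $a$ to $b$ in $P_\pi(a,b)$. Its length is odd and
at least $3$, so $v$ followed by $Q$ is an induced cycle of length at least $5$.
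If $Q\ne P_\pi(a,b)$, then some vertex $z$ of $P_\pi(a,b)$ outside $Q$ has a
neighbor on $Q$. Let $t$ be the first such neighbor, and let $r,s,t,t'$ be
consecutive on the cycle, in the direction of $Q$. Note that $z\nonadj v$, since
$a,b\in U(v,\pi)$. Each of $s$ and $t'$ is $v$ or has the color of $z$. If $t=a$,
then $r=b$ has the color of $z$; otherwise $r=v$ or $r$ precedes $t$ on $Q$. So
$z$ is adjacent to none of $r,s,t'$, and $\set{r,s,t,t',z}$ induces a chair.

\claim{2}{In the proof of Lemma~\ref{Clique}, $w$ lies in $P_\pi(a,c)$.}
If $c\adj b$, the argument given there applies. Suppose that $c\nonadj b$. As $w$
has the color of $a$ and $w\ne a$, it is adjacent to neither $a$ nor $v$. So
$w\adj c$, or else $\set{v,a,b,c,w}$ induces a chair. This puts $w$ in
$P_\pi(a,c)$.

\claim{3}{Statement \eqref{Cover} holds.}
Suppose that $u\in U$ is adjacent to neither $p$ nor $q$. Moving the hole to $u$
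and applying Lemma~\ref{Basic}(1), we see that $u$ has a neighbor $z\ne v$ with
$\pi(z)=\pi(p)$. Then $z\notin\set{p,q}$, so $z$ is adjacent to none of $v,p,q$.
Hence $\set{v,p,q,u,z}$ induces a chair.
\end{proof}

\end{document}
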